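# Gyrostats and ellipsoids on a smooth plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a rigid body that slides without friction on a horizontal plane and may carry a rotor. Przybylska and Maciejewski proved that the sliding top without a rotor is meromorphically integrable on $\mathbb C^6$ only in the Euler and Lagrange cases. We show that outside these cases there is no non-constant meromorphic first integral on any single level of the geometric, area and energy integrals, whatever the gravity and the gyrostatic moment. We also prove that the only integrable sliding gyrostats are those of Zhukovskii–Volterra and Lagrange. The main tool is the holonomy of the null curves of the complexified kinetic metric. It also applies to other shapes and shows that every homogeneous triaxial ellipsoid on a smooth plane is non-integrable.

> A non-integrable system can still have an extra integral for one value of the angular momentum or of the energy, as the Goryachev–Chaplygin top does. This paper shows that a sliding top has no such partial integrals unless it is an Euler or a Lagrange top. The obstruction lies in the kinetic energy, so it does not depend on the applied forces.

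## I. Formulation of the problem and main results

Consider a body of mass $m$, with central inertia tensor $I$ and constant gyrostatic moment $K$, in contact with a smooth horizontal plane. Let $\Omega$ be its angular velocity and $\Gamma$ the vertical unit vector, both in the body frame. Let $h(\Gamma)$ be the height of the centre of mass, extended as a homogeneous function of degree one. We treat two shapes:

$$h=L\cdot\Gamma\quad\text{(top)},\qquad h=s+L\cdot\Gamma,\ \ s^2=\Gamma\cdot S\Gamma\quad\text{(ellipsoid)}.$$

The vector $L$ joins the tip, or the geometric centre, to the centre of mass. The eigenvalues of the symmetric matrix $S$ are the squared semi-axes.

After removing the uniform horizontal motion, the Lagrangian is

$$\mathcal L=\tfrac12\Omega\cdot I\Omega+K\cdot\Omega+\tfrac12m\dot h^2-mgh,\qquad \dot\Gamma=\Gamma\times\Omega .$$

With $M=\partial\mathcal L/\partial\Omega$ this is a Hamiltonian system on $\mathfrak e(3)^*$ with

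$$H=\tfrac12(M-K)\cdot\big[I+m(\nabla h\times\Gamma)\otimes(\nabla h\times\Gamma)\big]^{-1}(M-K)+mgh .$$

For $c,E\in\mathbb C$, let $\mathcal M_{c,E}$ be the closure of the complex level

$$\Gamma^2=1,\qquad M\cdot\Gamma=c,\qquad H=E$$

in the variables $(M,\Gamma)$, with $s$ adjoined for the ellipsoid. We say that $\mathcal M_{c,E}$ *carries no first integral* if every meromorphic function on it that is constant along trajectories is constant on each irreducible component. No growth condition at infinity is imposed.

A top with $L\ne0$ is of *Lagrange type* if $I$ is invariant under rotations about $L$. We then write $I=\operatorname{diag}(I_1,I_1,I_3)$ with the third axis along $L$.

Przybylska and Maciejewski [1] showed, with the methods of Ziglin and Morales–Ramis [2, 3], that for $K=0$ the top is meromorphically integrable on $\mathbb C^6$ only if $L=0$ or it is of Lagrange type. For an asymmetric body their proof uses a small parameter which amounts to letting $\Gamma\to0$. It therefore does not exclude an integral defined only on $\Gamma^2=1$, on one symplectic leaf, or on one energy level. For $K\neq0$ they exhibit two integrable cases and do not prove a converse.

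**Theorem 1.** *Consider the top with $L\neq0$ and arbitrary $g$ and $K$.*

1. *If it is not of Lagrange type, then $\mathcal M_{c,E}$ carries no first integral, for all $c,E\in\mathbb C$.*
2. *If it is of Lagrange type and $K\times L\ne0$, then for each $c\neq0$ the level $\mathcal M_{c,E}$ carries no first integral for all but finitely many $E$. The same holds for $c=0$ if $(I_1-I_3)^2\neq4mI_3|L|^2$.*

*Hence the sliding gyrostat has an additional meromorphic integral on $\Gamma^2=1$ exactly when $L=0$ (the integral is $M\cdot M$), or when it is of Lagrange type and $K\times L=0$ (the integral is $M\cdot L$).*

The level $\Gamma^2=r^2$ is the level $\Gamma^2=1$ with $L$ replaced by $rL$, so Theorem 1 contains the main theorem of [1].

The axially symmetric ellipsoid is integrable, see [4]. Necessary conditions for the integrability of nearly spherical or otherwise special ellipsoids were obtained by Burov and Karapetyan [5] and by Ivochkin [6]. Our second result involves no small parameter. When $I_1>I_2>I_3$, define real linear forms $\ell_j$ by

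$$\Gamma\cdot I\Gamma-I_2\Gamma^2=\ell_1\ell_2,\qquad \Gamma\cdot I^{-1}\Gamma-\Gamma^2/I_2=\ell_3\ell_4 .$$

**Theorem 2.** *For an ellipsoid with three distinct semi-axes, $\mathcal M_{c,E}$ carries no first integral, for all $g,K,c,E$, in each of the following cases.*

1. *Exactly two principal moments of inertia are equal.*
2. *The moments are distinct and, modulo $\Gamma^2$, the form $\Gamma\cdot S\Gamma$ is not a multiple of $\Gamma\cdot I\Gamma$, and $\Gamma\cdot S\Gamma-(L\cdot\Gamma)^2$ is not a multiple of any $\ell_i\ell_j$ with $i\le2$.*
3. *The ellipsoid is homogeneous: $L=0$ and $I=\frac m5(\operatorname{tr}S\,\mathrm{Id}-S)$.*

For given $I$ and $L$, case 2 omits only eight planes in the six-dimensional space of matrices $S$.

Section II relates the energy levels to the null curves of the kinetic metric, and Section III proves two general obstructions. Section IV proves Theorem 1(1) and Theorem 2. Section V proves Theorem 1(2). The Appendix collects the facts on germs of maps that we use.

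## II. Integrability analysis. Preliminary considerations

Put $A=I^{-1}$. Let $Y$ be the complex sphere $\Gamma^2=1$ or, for the ellipsoid, its double cover $s^2=\Gamma\cdot S\Gamma$. Routh reduction at $M\cdot\Gamma=c$ gives a natural system on $Y$ with gyroscopic forces. Its metric and potential are

$$\mathcal Q=\det I\,\frac{d\Gamma\cdot A\,d\Gamma}{\Gamma\cdot I\Gamma}+m\,dh^2,\qquad V=mgh+\frac{(c-K\cdot\Gamma)^2}{2\,\Gamma\cdot I\Gamma}.\tag{1}$$

Let $Y_0\subset Y$ be the connected open set where $\Gamma\cdot I\Gamma\ne0$, $s\neq0$ and $\mathcal Q$ is non-degenerate. The null directions of $\mathcal Q$ form a double cover $X\to Y_0$. The null curves lift to a foliation $\mathcal F$ of $X$, which does not depend on $g,K,c,E$.

In local null coordinates $\mathcal Q=2\Lambda\,dx\,dy$, and the energy integral is $\Lambda\dot x\dot y+V=E$. Put $\rho=1/(\Lambda\dot y)$. The Lagrange equations on the energy level become

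$$\frac{dx}{dy}=\Lambda(E-V)\rho^2,\qquad \frac{d\rho}{dy}=-B\rho^2-\rho^3\,\partial_x\big(\Lambda(E-V)\big),$$

where the holomorphic function $B(x,y)$ is the gyroscopic coefficient. A change of null coordinates $\tilde x(x),\tilde y(y)$ gives $\tilde\rho=\tilde x'(x)\rho$.

We can therefore attach $X=\{\rho=0\}$ to $\mathcal M_{c,E}$, and the foliation by trajectories extends holomorphically across $X$. Each irreducible component of $\mathcal M_{c,E}$ is adjacent to a component of $X$. Moreover, a holonomy map $f$ of $\mathcal F$ lifts to a holonomy map of the trajectories of the form

$$(x,\rho)\longmapsto\big(f(x)+O(\rho^2),\ f'(x)\rho+O(\rho^2)\big).\tag{2}$$

A first integral is invariant under these lifts for $\rho\neq0$. It may have an essential singularity on $\rho=0$.

## III. Non-integrability theorems

Restricting a polynomial integral to null directions is a classical device of Birkhoff and Kolokoltsov [7]. Holonomy at infinity is a standard tool for polynomial foliations [8]. The next theorem combines the two and allows arbitrary meromorphic integrals.

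**Theorem 3.** *Let $u$ be a coordinate on a transversal $\{|u|>R\}$ to $\mathcal F$. Suppose that $\mathcal F$ has holonomy maps*

$$f_1(u)=u+\alpha+O(u^{-1}),\qquad f_2(u)=u+\beta u^{-j}+O(u^{-j-1}),\qquad\alpha\beta\neq0,\ j\ge1,$$

*with $f_i(u)-u$ holomorphic at $u=\infty$. Then every meromorphic first integral is constant on the adjacent component of $\mathcal M_{c,E}$.*

*Proof.* Let $F$ be a first integral.

*Step 1: linearization.* By (A1) and (A2) of the Appendix, some word in $f_1^{\pm1},f_2^{\pm1}$ has a fixed point $u_0$ in the half-plane $\Pi$ of (A3), with multiplier $\lambda$, $0<|\lambda|<1$.

By (2), the lift $T$ of this word has linear part $\lambda\,\mathrm{Id}$ at $(u_0,0)$. With this point as origin, $\lim\lambda^{-n}T^n$ linearizes $T$, and this limit again has the form (2). In the new coordinates $(\xi,\rho)$ all lifts still have the form (2), and $F(\lambda\xi,\lambda\rho)=F(\xi,\rho)$.

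Consequently $\Phi(J,\rho)=F(J\rho,\rho)$ extends to a meromorphic function on $\mathbb C\times\mathbb E$, where $\mathbb E=\mathbb C^*/\lambda^{\mathbb Z}$ is an elliptic curve. Its polar divisor consists of a discrete set of fibres $\{J\}\times\mathbb E$ and a curve covering the $J$-line with some finite degree $d\geq0$. Off these fibres, $\Phi(J,\cdot)$ is constant or takes each value at most $d$ times.

*Step 2: $\Phi$ does not depend on $J$.* Write the maps $q_N=f_1^{-N}f_2f_1^N$ in the coordinate $\xi$. By (A3) they tend to the identity, and $q_N^{-1}(0)\sim CN^{-j}$ with $C\ne0$.

These points lie in infinitely many classes modulo $\lambda^{\mathbb Z}$. Otherwise their consecutive ratios, which tend to $1$, would lie in a discrete set, and the sequence would be eventually constant. Choose $d+1$ of the maps, with zeros $\xi_i$ in distinct classes, and let $a_i$ be their derivatives at $\xi_i$.

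For large $J$ and bounded $t$, take the point $\rho=(\xi_i/J)(1+t/J)$, $\xi=J\rho$. By (2), the lift of the $i$-th map sends it to a point $(\xi',\rho')$ with

$$\xi'/\rho'=t+O(1/J),\qquad \rho'=(a_i\xi_i/J)\big(1+O(1/J)\big).$$

For $J_k=J_*\lambda^{-k}$, the invariance of $F$ gives

$$\Phi\Big(J_k,\frac{\xi_i}{J_k}\Big(1+\frac t{J_k}\Big)\Big)\longrightarrow\Phi\Big(t,\frac{a_i\xi_i}{J_*}\Big)\qquad(k\to\infty),$$

locally uniformly near the points where $\Phi$ on the right is holomorphic.

Suppose that $\partial_J\Phi\not\equiv0$. For $J_*$ outside a countable set, no $J_k$ gives a polar fibre, and all $d+1$ limits are non-constant meromorphic functions of $t\in\mathbb C$. By Picard's theorem they take a common finite value at points where $\Phi$ is holomorphic.

By Hurwitz's theorem, for large $k$ the function $\Phi(J_k,\cdot)$ is non-constant and takes this value near each of the $d+1$ distinct points $\xi_i/J_*\in\mathbb E$. This is a contradiction, so $F=\Phi(\rho)$.

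*Step 3: $\Phi$ is constant.* Invariance under the lift of $q_N$ gives $\Phi\big(q_N'(\xi)\rho+O(\rho^2)\big)=\Phi(\rho)$. Replace $\rho$ by $\lambda^k\rho$ and let $k\to\infty$. We obtain $\Phi(q_N'(\xi)\rho)=\Phi(\rho)$.

If $\Phi$ is non-constant, its multiplicative periods form a discrete group, so $q_N'\equiv1$ for large $N$. Then $q_N$ and $q_{N+1}$ are translations and commute. By analytic continuation $f_2$ commutes with $f_1^{-1}f_2f_1$, contrary to (A1).

Thus $F$ is constant on a transversal, and hence on the whole component. ∎

The second obstruction is local. It resembles the obstruction given by inflection points for algebraically integrable billiards [9]. Its proof uses the usual passage to lowest weighted terms, as in [1, Lemma 1].

**Theorem 4.** *In canonical coordinates $(\theta,p,\varphi,P)$ let*

$$H=\frac{p^2}{2D(\theta)}+\mathcal U(\theta,\varphi,P),$$

*where $D$ and $\mathcal U$ are holomorphic and $D$ has a simple zero at $\theta_0$. Suppose that, at some point of the curve $\{\theta=\theta_0,\ \mathcal U=E\}$, we have $(\mathcal U_\varphi,\mathcal U_P)\neq0$ and the restriction of $\mathcal U_\theta$ to the curve has a simple zero. Then every first integral that is meromorphic on $p^2+2D(\mathcal U-E)=0$ near this point, with $p=0$, is constant.*

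*Proof.* Choose $\zeta(\varphi,P)$ vanishing at the point, with $\{\zeta,\mathcal U\}\neq0$ there. Parametrize the level by

$$D=\xi^2,\qquad \mathcal U-E=-2\eta^2,\qquad p=2\xi\eta,$$

together with $\zeta$. In the time $d\tau=dt/D$ the equations are

$$\xi'=D_\theta\,\eta,\qquad\eta'=-\tfrac12\mathcal U_\theta\,\xi,\qquad\zeta'=\{\zeta,\mathcal U\}\,\xi^2,$$

with coefficients holomorphic in $(\xi^2,\eta^2,\zeta)$.

Give $\xi,\eta,\zeta$ the weights $3,5,4$. After rescaling the variables, the lowest part of this vector field $v$ is

$$v^\circ=v_0+\xi^2\partial_\zeta,\qquad v_0=\eta\partial_\xi+\zeta\xi\partial_\eta .$$

It raises weights by $2$.

Write a non-zero integral as $F=F_1/F_2$ with coprime holomorphic germs. Then $vF_i=\kappa F_i$ with $\kappa$ holomorphic. Comparing weights gives $\kappa(0)=0$, so $\kappa$ has weight at least $3$. Hence the lowest part $F_i^\circ$ is a polynomial integral of $v^\circ$.

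Expand $F_i^\circ=G_n+G_{n+1}+\cdots$ by degree in $(\xi,\eta)$, with $G_n\neq0$. From $v_0G_n=0$ we get $n=2k$ and $G_n=\phi(\zeta)\,b^k$, where $b=\eta^2-\zeta\xi^2$ and $\phi$ is a polynomial. The terms of degree $n+2$ give

$$v_0G_{n+2}+\xi^2\partial_\zeta G_n=0 .$$

For $\zeta<0$, average this over a periodic orbit of $v_0$. The mean values of $\xi^2$ and $\xi^4$ are $-b/(2\zeta)$ and $3b^2/(8\zeta^2)$. We obtain $4\zeta\phi'+3k\phi=0$, which forces $k=0$ and $\phi=\mathrm{const}\neq0$.

Thus $F_1$ and $F_2$ are units, so every non-zero integral is holomorphic and non-zero at the origin. Applying this to $F-F(0)$ shows that $F$ is constant. ∎

## IV. Integrability analysis. Bodies without axial symmetry

### A. Holonomy at infinity

Put $u=h(\Gamma)$ and $G=\Gamma/u$, so that $h(G)=1$ and $G\cdot G=u^{-2}$. As $u\to\infty$ we approach the curve

$$\mathcal W=\{G\cdot G=0,\ h(G)=1\}.$$

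For the top, its compactification $\overline{\mathcal W}$ is the null conic $G\cdot G=0$ in $\mathbb{CP}^2$. For the triaxial ellipsoid it is the double cover of this conic branched at the four zeros of $G\cdot SG$. The points of $\overline{\mathcal W}\setminus\mathcal W$ are the zeros of $h$. We call them *ends*.

Write

$$\iota=G\cdot IG,\qquad\chi=G\cdot AG,\qquad\mu=m/\det I .$$

Let $y$ be a rational function on the surface $h(G)=1$ that is non-constant on $\mathcal W$. Away from finitely many points of $\mathcal W$, the vector $G$ is holomorphic in $(y,u^{-2})$, and $\Gamma_u=G+O(u^{-2})$. By (1), the slope $\sigma=du/dy$ of a null curve satisfies

$$\Big(\mu\iota+\frac e{u^2}\Big)\sigma^2+\frac{2b}u\,\sigma+a=0,\tag{3}$$

where

$$a=G_y\cdot AG_y,\qquad b=G_y\cdot A\Gamma_u,\qquad e=\Gamma_u\cdot A\Gamma_u .$$

At $u=\infty$ we have $b=\chi_y/2$ and $e=\chi$. So the leaves of $\mathcal F$ obey $du=\omega_1+\omega_2/u+O(u^{-2})$, with

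$$\omega_1^2=-\frac{dG\cdot A\,dG}{\mu\iota},\qquad\omega_2=-\frac{d\chi}{2\mu\iota}\qquad\text{on }\mathcal W.\tag{4}$$

In all cases below $\omega_1\not\equiv0$. Remove from $\mathcal W$ the exceptional points above and the zeros of $a\iota$. Let $\widehat{\mathcal W}$ be any component of the double cover on which $\omega_1$ is single-valued. Every component of $X$ approaches such a curve. The holonomy along a loop $\gamma\subset\widehat{\mathcal W}$ is

$$u\longmapsto u+\alpha_\gamma+\beta_\gamma/u+O(u^{-2}),\qquad\alpha_\gamma=\oint_\gamma\omega_1,\quad\beta_\gamma=\oint_\gamma\omega_2 .$$

By Theorem 3, no level $\mathcal M_{c,E}$ carries a first integral if the following holds for each $\widehat{\mathcal W}$:

**(∗)** *$\omega_1$ is not exact, and some loop with $\alpha_\gamma=0$ has non-trivial holonomy.*

The commutator of two holonomies is $u\pm(\alpha_\gamma\beta_\delta-\alpha_\delta\beta_\gamma)u^{-2}+\cdots$. So (∗) holds whenever $\omega_1$ and $\omega_2$ are linearly independent modulo exact differentials.

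We shall also use that a non-zero differential on a compact curve with at most simple poles is not exact.

### B. Symmetric case

Let $I_1=I_2\neq I_3$. On $\mathcal W$ write $G=\mathrm e^{r}(\mathrm i\cos\varphi,\mathrm i\sin\varphi,1)$. Then (4) becomes

$$\omega_1^2=\frac{I_1}m\Big(dr^2-\frac{I_3}{I_1-I_3}\,d\varphi^2\Big),\qquad\omega_2=\frac{I_1}m\,dr .$$

Both $dr$ and $d\varphi$ are logarithmic differentials on $\overline{\mathcal W}$, so $\omega_1$ and $\omega_2$ have at most simple poles. If they were dependent modulo exact differentials, they would be linearly dependent. Then $dr/d\varphi$ would be constant, and

$$\mathrm e^{-r}=h(\mathrm i\cos\varphi,\mathrm i\sin\varphi,1)$$

would be an exponential function of $\varphi$.

For a top with $(L_1,L_2)\neq0$, this function has a zero at a finite $\varphi$. For a triaxial ellipsoid, it has a branch point at a finite $\varphi$. So (∗) holds in both cases.

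A top with spherical inertia tensor is of Lagrange type. We have therefore proved Theorem 1(1) for symmetric bodies, and Theorem 2(1).

### C. Non-symmetric case

Let the moments be distinct. On the null conic, $G\cdot IG$ has four simple zeros. They form a set $\mathcal P$, made of the two conjugate pairs $\ell_1=0$ and $\ell_2=0$. Likewise $G\cdot AG$ has a zero set $\mathcal P'$, given by $\ell_3\ell_4=0$.

These sets are disjoint, because the vectors $(1,1,1)$, $(I_i)$ and $(1/I_i)$ are linearly independent.

**Lemma 1.** *Suppose that $p\in\mathcal W$ lies over $\mathcal P$ and is not a branch point over the conic. Then $\omega_1\not\equiv0$, and a small loop around $p$, traversed twice if necessary, has $\alpha_\gamma=0$ and non-trivial holonomy.*

*Proof.* Take $y=\iota$. The vectors $G_y$ and $\Gamma_u$ are orthogonal to $G$ and independent at $p$. So $G_y\times\Gamma_u=\kappa G$ with $\kappa(p)\ne0$, and the Gram determinant is

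$$ae-b^2=\kappa^2y/\det I.\tag{5}$$

Also $e(p)=\chi(p)\neq0$.

Suppose that $b(p)\neq0$. Then $a(p)\neq0$, and $\omega_1$ is holomorphic in $\sqrt y$. The form $\omega_2=-b\,dy/(\mu y)$ has a non-zero residue. So the double loop has $\alpha_\gamma=0$ and $\beta_\gamma\neq0$.

Suppose that $b(p)=0$. Then $b=yb_1+O(u^{-2})$. By (5), $a=ya_1+O(u^{-4})$, where $a_1,b_1$ are holomorphic and $a_1(p)\neq0$. On a small circle $|y|=\mathrm{const}$, equation (3) reads

$$\Big(\mu+\frac{\chi}{yu^2}\Big)\sigma^2+\frac{2b_1}u\,\sigma+a_1=O(u^{-3}).$$

Let $\sigma_*$ be the corresponding root of $\mu\sigma^2+2b_1\sigma/u+a_1=0$. It is holomorphic in the whole disc, and $\sigma_*(p)\neq0$. We have

$$\sigma=\sigma_*-\frac{\chi\sigma_*}{2\mu yu^2}+O(u^{-3}).$$

The equation $du/dy=\sigma_*$ has trivial holonomy. Hence the holonomy of the circle is

$$u-\frac{\pi\mathrm i\,\chi(p)\sigma_*(p)}{\mu u^2}+O(u^{-3}),$$

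which is not the identity. ∎

**Lemma 2.** *Let $\omega_1\not\equiv0$. Then $\omega_1$ is not exact if no end lies over $\mathcal P$, or if some end lies outside $\mathcal P\cup\mathcal P'$.*

*Proof.* On $\mathcal W$ the function $\iota$ has at most double zeros, so $\omega_1$ has at most simple poles there. Near an end, $G=t^{-k}\gamma(t)$ with $k\geq1$ and $\gamma(0)\neq0$, and

$$\omega_1^2=-\frac{(\gamma'-k\gamma/t)\cdot A(\gamma'-k\gamma/t)}{\mu\,\gamma\cdot I\gamma}\,dt^2.\tag{6}$$

So at an end outside $\mathcal P$ the pole of $\omega_1$ is at most simple. Its residue is non-zero if the end is also outside $\mathcal P'$. Both assertions follow. ∎

*Proof of Theorem 1(1) for distinct moments.* The top has two ends, which are complex conjugate. So Lemma 1 applies at some point of $\mathcal P$. If the ends are not in $\mathcal P$, Lemma 2 gives (∗).

Suppose that both ends are in $\mathcal P$. By (6), $\omega_1^2$ has triple poles there, and elsewhere its poles are at most simple. Choose a frame with third axis along $L$ in which the restriction of the form $A$ to $L^\perp$ is $\operatorname{diag}(a_1,a_2)$. Then

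$$G=|L|^{-1}(\mathrm i\cos\varphi,\mathrm i\sin\varphi,1),\qquad dG\cdot A\,dG=-|L|^{-2}(a_1\sin^2\varphi+a_2\cos^2\varphi)\,d\varphi^2 .$$

The ends $(1:\pm\mathrm i:0)$ are not in $\mathcal P'$, so $a_1\neq a_2$. The last expression therefore has four simple zeros, while $\iota$ has only two zeros on $\mathcal W$. Thus $\omega_1^2$ has a simple zero, and the double cover is branched there.

If $\omega_1=d\psi$, we may take $\psi$ odd under the deck transformation. Then $\psi^2$ is a rational function on the conic whose only poles are two simple ones. But it has a triple zero at the simple zero of $\omega_1^2$, which is impossible. So (∗) holds. ∎

*Proof of Theorem 2(2).* The conics through all four points of $\mathcal P$ form the pencil spanned by $G\cdot G$ and $G\cdot IG$. By the first assumption, $s\neq0$ at some point of $\mathcal P$. At least one of the two values $\pm s+L\cdot G$ is non-zero there, so Lemma 1 applies.

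The ends project onto the zeros of the real form $G\cdot SG-(L\cdot G)^2$ on the conic. This form does not vanish identically, since the ellipsoid is triaxial, and its zeros come in two conjugate pairs.

If both hypotheses of Lemma 2 fail, one pair is $\ell_i=0$ with $i\le2$ and the other is some $\ell_j=0$. The form is then a multiple of $\ell_i\ell_j$ modulo $G\cdot G$, which is excluded. So (∗) holds. ∎

### D. Homogeneous ellipsoid

Here all points of $\mathcal P$ are ends, and we need one more term of the expansion. Let $A_i$ be the eigenvalues of $A$, and put

$$\Theta(t)=\prod_i(t-A_i)=t^3-e_1t^2+e_2t-e_3 .$$

Use elliptic coordinates $\Gamma_i^2=(A_i-x)(A_i-v)/\Theta'(A_i)$. Then $xv=e_3\,\Gamma\cdot I\Gamma$, and

$$u^2=\operatorname{tr}S+\varepsilon xv,\qquad\varepsilon=-\frac5{me_3}.$$

The null curves satisfy

$$\Big(\frac1x-\frac1v\Big)\Big(\frac{x\,dx^2}{\Theta(x)}-\frac{v\,dv^2}{\Theta(v)}\Big)+4m\,du^2=0 .$$

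Let $u\to\infty$ with $x$ bounded, and put $\sigma=du/dx$. This gives

$$\frac1x\Big(1-\frac{\varepsilon x^2}{u^2}\Big)\Big[\frac x\Theta-\Big(1+\frac{\varepsilon e_1x}{u^2}\Big)\Big(\frac1x-\frac{2\sigma}u\Big)^2\Big]+4m\sigma^2=O(u^{-3}).$$

Define

$$\Psi=\frac1\Theta-\frac1{x^3}=\frac{e_1x^2-e_2x+e_3}{x^3\Theta}.$$

For $\sigma=\sigma_1+\sigma_2/u+\sigma_3/u^2+\cdots$ we find

$$4m\sigma_1^2=-\Psi,\qquad\sigma_2=-\frac1{2mx^2},\qquad8m\sigma_1\sigma_3=\varepsilon\Big(x^2\Psi+\frac{e_1}{x^2}\Big)+\frac1{mx^4}-\frac\Psi{mx}.$$

The substitution $\tilde u=u-1/(2mxu)$ removes $\sigma_2$:

$$\frac{d\tilde u}{dx}=\sigma_1+\frac{\mathcal R}{8m\sigma_1\tilde u^2}+O(\tilde u^{-3}),\qquad \mathcal R=\varepsilon\Big(x^2\Psi+\frac{e_1}{x^2}\Big)+\frac1{mx^4}-\frac{2\Psi}{mx}.$$

We claim that $\sqrt\Psi\,dx$ and $\mathcal R\,dx/\sqrt\Psi$ are independent modulo exact differentials. A relation between them has the form

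$$\kappa_0\mathcal R-\kappa_1\Psi=r'\Psi+\tfrac12r\Psi',\qquad r\in\mathbb C(x).\tag{7}$$

The two finite zeros of $\Psi$ are simple, since the triangle inequalities give

$$e_2^2-4e_1e_3=e_3^2\Big(\sum_i I_i^2-2\sum_{i<j}I_iI_j\Big)<0 .$$

At a point where $\Psi$ has order $k$ and $r$ has order $n$, the right side of (7) has order $n+k-1$, unless $2n+k=0$. Comparing orders at all finite points shows that $r$ is a polynomial divisible by $\Theta$.

At infinity $\Psi\sim e_1x^{-4}$ and $\mathcal R\sim2\varepsilon e_1x^{-2}$, so $r=2\varepsilon\kappa_0\Theta$. If $\kappa_0=0$, then $\kappa_1=0$. Otherwise take $\kappa_0=1$. The right side of (7) is then $\varepsilon(\Theta\Psi)'+\varepsilon\Theta'\Psi$, and the residues at $x=A_i$ give

$$\varepsilon x^3-\varepsilon x\Theta'-\kappa_1x-2/m=-2\varepsilon\Theta .$$

At $x=0$ this says $\varepsilon e_3=-1/m$, whereas $\varepsilon e_3=-5/m$. The claim follows.

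Near $u=\infty$, the surface $Y$ is a finite cover of the $(x,u)$-plane, unramified for $x\neq0,A_i$. So a power of every loop on the punctured curve $(x,\sqrt\Psi)$ lifts to $\widehat{\mathcal W}$. We obtain two holonomies

$$\tilde u+\alpha_i+\delta_i\tilde u^{-2}+O(\tilde u^{-3}),\qquad\alpha_1\delta_2\neq\alpha_2\delta_1 .$$

Their commutator is $\tilde u\pm2(\alpha_1\delta_2-\alpha_2\delta_1)\tilde u^{-3}+\cdots$. Theorem 3 applies, and Theorem 2(3) is proved. ∎

## V. Integrability analysis. Lagrange body with a rotor

Let the top be of Lagrange type, with $K=(K_1,0,K_3)$ and $K_1\neq0$. In Euler angles

$$H=\frac{(p_\theta-K_1\cos\varphi)^2}{2D}+\mathcal U,\qquad\mathcal U=\frac{U_1^2}{2I_1}+\frac{U_3^2}{2I_3}+mg|L|\cos\theta,$$

where

$$D=I_1+m|L|^2\sin^2\theta,\quad k=K_1\sin\varphi,\quad U_1=\frac{c-p_\varphi\cos\theta}{\sin\theta}-k,\quad U_3=p_\varphi-K_3 .$$

Choose a zero $\theta_0$ of $D$, and write $z=\cos\theta_0$, $w=\sin\theta_0$. The zero is simple, and we may choose it so that

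$$z/w=\mathrm i\nu,\qquad\nu=\sqrt{1+m|L|^2/I_1}>1 .$$

The canonical change $p=p_\theta-K_1\cos\varphi$, $P=p_\varphi+(\theta-\theta_0)k$ puts $H$ in the form required by Theorem 4.

At $\theta=\theta_0$, differentiating with $(\varphi,P)$ fixed, we have

$$\partial_\theta U_3=-k,\qquad\partial_\theta U_1=p_\varphi-\mathrm i\nu U_1,\qquad k=\frac{c-zK_3}w-\mathrm i\nu U_3-U_1 .$$

The pair $(U_1,U_3)$ gives local coordinates wherever $k\neq\pm K_1$. In these coordinates

$$\mathcal U_\theta=\Big(\frac1{I_1}+\frac1{I_3}\Big)U_1U_3-\mathrm i\nu\Big(\frac{U_1^2}{I_1}-\frac{U_3^2}{I_3}\Big)+\frac{K_3U_1}{I_1}-\frac{(c-zK_3)U_3}{I_3w}-mg|L|w .$$

Put $Z_\pm=U_1/\sqrt{I_1}\pm\mathrm iU_3/\sqrt{I_3}$ and $\kappa=(I_1+I_3)/\sqrt{I_1I_3}$. Then $\mathcal U=\frac12Z_+Z_-+\mathrm{const}$, and the quadratic part of $\mathcal U_\theta$ is

$$-\frac{\mathrm i}4\big[(2\nu+\kappa)Z_+^2+(2\nu-\kappa)Z_-^2\big].\tag{8}$$

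It suffices to find a reduced component of the conic $\mathcal U_\theta=0$ on which both $Z_+Z_-$ and $k$ are non-constant. For all but finitely many $E$, this component meets $\mathcal U=E$ transversally at a point with $Z_+Z_-\neq0$ and $k\ne\pm K_1$. Theorem 4 applies at that point. Since $V\not\equiv E$, the level $\mathcal M_{c,E}$ is irreducible, so the integral is constant on all of it.

Suppose first that $2\nu\neq\kappa$, that is, $(I_1-I_3)^2\neq4mI_3|L|^2$. Then (8) has two distinct linear factors, neither proportional to $Z_+$ or $Z_-$. So the conic is reduced, and $Z_+Z_-$ is non-constant on each component.

Along the direction $U_1=-\mathrm i\nu U_3$ of the lines $k=\mathrm{const}$, the quadratic part equals $\mathrm i\nu(\nu^2-1)U_3^2/I_1$, which is not identically zero. So $k$ is also non-constant on each component.

Now suppose that $2\nu=\kappa$ and $c\neq0$. The coefficient of $Z_-$ in $\mathcal U_\theta$ is

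$$\frac{K_3}{2\sqrt{I_1}}-\frac{\nu K_3}{2\sqrt{I_3}}+\frac c{2\mathrm i\sqrt{I_3}\,w}.$$

Replacing $\theta_0$ by $\theta_0+\pi$ preserves $\nu$ and changes the sign of the last term only. We may therefore assume that this coefficient is non-zero. The conic is then a parabola on which $Z_-$ is a quadratic polynomial in $Z_+$. Both $Z_+Z_-$ and $k$ are non-constant on it.

This proves Theorem 1(2). An additional integral on $\Gamma^2=1$ would be non-constant on almost every level $\mathcal M_{c,E}$, so the last assertion of Theorem 1 follows as well. ∎

## VI. Final remarks

The sliding gyrostat is integrable only in the two cases listed in [1]. It has no analogue of the Kovalevskaya–Yehia case, nor of the partially integrable Goryachev–Chaplygin–Sretenskii case. The Hess–Appelrot top has an invariant relation, but no meromorphic integral on any level.

Theorem 3 uses nothing about $V$ and $B$ except that they are holomorphic on $Y_0$. So Theorems 1(1) and 2 persist under any additional potential or gyroscopic forces with this property.

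Three questions are not settled here:

- In Theorem 1(2), finitely many energies on each leaf are left undecided. So is the leaf $c=0$ when $(I_1-I_3)^2=4mI_3|L|^2$.
- Theorem 2 does not cover ellipsoids of revolution, spherical inertia tensors, or inhomogeneous ellipsoids in the eight excluded planes.
- Our results, like those of [1], concern complex meromorphic integrals. They do not exclude real analytic integrals without a meromorphic continuation.

## Appendix: Groups of germs tangent to the identity

A germ $w+aw^{p+1}+\cdots$ with $a\neq0$ has *order* $p$. In the coordinate $w=1/u$, the maps $f_1$ and $f_2$ of Theorem 3 have orders $1$ and $j+1$.

**(A1)** The commutator of germs of different orders $p$ and $q$ has order $p+q$, see [8]. If a group contains two such germs, its commutator subgroup contains germs of orders $p+q$ and $2p+q$. Hence $f_1$ and $f_2$ generate a non-solvable group.

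Also $f_1^{-1}f_2f_1$ is the product of $f_2$ and a germ of order $j+2$. It therefore does not commute with $f_2$.

**(A2)** (Belliart, Liousse and Loray [10], building on Shcherbakov and Nakai [11].) Let finitely many germs generate a non-solvable subgroup of $\operatorname{Diff}(\mathbb C,0)$, and consider the pseudogroup they generate on a small disc. Then the fixed points of its elements with multiplier of modulus different from $1$ are dense in a neighbourhood of $0$.

**(A3)** For large $R$, the half-plane $\Pi=\{\operatorname{Re}(u/\alpha)>R\}$ is invariant under $f_1$. Locally uniformly on $\Pi$, we have $f_1^N(u)/N\to\alpha$, and $f_1^N(u)-f_1^N(u_0)$ converges to a univalent function $\psi$, the Fatou coordinate [12, §10]. Consequently, locally uniformly on $\Pi$,

$$f_1^{-N}f_2f_1^N(u)=u+N^{-j}\Big(\frac{\beta}{\alpha^j\psi'(u)}+o(1)\Big).$$
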